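# Singlet particles of any spin at high-energy colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every spin $j>1$, we determine all the lowest-dimensional interactions linear in a massive gauge-singlet particle, in the effective field theory that describes it by a $(j,0)$ field. We derive one formula for the decay width induced by any of these operators, valid for any spin and any number of final particles. We also obtain closed expressions for resonant, contact $2\to2$ and Drell–Yan production, and for the two-body widths with massive electroweak bosons. In this framework, such a set of rates was available only for spins 3/2 and 2. We work out spins 5/2 and 3 in detail and correct their published operator lists, as well as the spin-3 three-photon width. At leading order, every even spin can appear as a dijet and diphoton resonance, whereas no odd spin has a two-body decay.

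## 1 Introduction

The Large Hadron Collider (LHC) has found none of the particles that were expected to accompany the Higgs boson. It has therefore become natural to organise searches by the quantum numbers of a new state instead of by a favoured model. Among these quantum numbers, spin is the least explored. Hadrons show that massive particles of large spin exist, yet collider studies rarely go beyond the gravitino and the Kaluza–Klein graviton.

A convenient description of such particles was given in Ref. [1], building on Weinberg's Feynman rules [2]. A particle of mass $m$ and spin $j$ is represented by a field $\psi_j$ in the $(j,0)$ representation, which has no unphysical components and is assigned dimension $j+1$. For a singlet of the standard model (SM), the operators linear in $\psi_j$ govern decay and single production. They start at dimension [1]

$$
d_j=3j+1\quad\text{(bosons)},\qquad d_j=3j+\tfrac52\quad\text{(fermions)}.\tag{1.1}
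$$

Criado, Djouadi, Koivunen, Raidal and Veermäe [3] applied this theory to colliders. They listed the operators for $j=3/2$, $2$, $5/2$ and $3$, and computed widths and cross sections in the first two cases. For the other two they gave a qualitative discussion and a single rate, that of $\psi_3\to\gamma\gamma\gamma$. The obstacle to going further is that both the number of operators and the number of fields in them grow with $j$.

Other work covers parts of the problem. Hilbert series [4] and on-shell algorithms [5, 6] generate operator bases once the spin and dimension are fixed. Higher-spin dark matter has been treated on shell [7], the possible angular distributions of a diphoton resonance are known for every spin [8], and baryon-number-violating spin-3/2 decays have been studied with a Rarita–Schwinger field [9]. The geometry of massless phase space in spinor variables [5] has recently led to algorithms that integrate a given contact amplitude [10, 11]. To our knowledge, neither the operator lists nor the rates of Ref. [3] have been extended to general $j$.

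In this paper, we treat all spins at once. We show that the leading operators contain only one chirality of the field strengths and two of the four covariant derivatives. This gives a complete basis for every $j$. It also makes the amplitudes holomorphic in the transverse momenta, so that the $n$-body phase-space integral can be done exactly. The main results are the basis in eq. (2.4), the width in eq. (2.8) and the cross section in eq. (2.18).

All rates are computed at tree level, at lowest order in the SM couplings, and for energies below the cutoff $\Lambda$. Analyticity of the S-matrix limits how far $\Lambda$ can exceed $m$ [12], a question that we do not address.

Section 2 contains the results for general spin. Sections 3 and 4 apply them to spins 5/2 and 3. Section 5 discusses higher spins and experimental signatures, and Section 6 concludes. The longer derivations and the checks are given in the appendix. We follow the two-component conventions of Refs. [3, 13], set $\hbar=c=1$, and neglect fermion masses.

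## 2 Particles of arbitrary spin

### 2.1 Formalism and interactions

We consider the Hamiltonian

$$
-\mathcal H=\Lambda^{4-d_j}\,\psi_j^{(a)}\,\mathcal O_{(a)}+\text{h.c.},\tag{2.1}
$$

where $(a)$ is a symmetric set of $2j$ undotted indices and $\mathcal O$ is a gauge-invariant SM operator that includes the Wilson coefficients. Integration by parts has been used to remove all derivatives from $\psi_j$, so total derivatives in $\mathcal O$ must be kept. We write the SM fermions as left-handed fields $\chi=Q,L,u^c,d^c,e^c$, and split each field strength into its $(1,0)$ part $X_{ab}$ and its conjugate $\bar X$.

Give each building block a weight $e$, equal to its dimension minus its number of undotted indices:

| | $D_{a\dot a}$ | $X_{ab}$ | $\chi_a$ | $\phi,\ \phi^\dagger$ | $\chi^\dagger_{\dot a}$ | $\bar X_{\dot a\dot b}$ |
|---|---|---|---|---|---|---|
| $e$ | 0 | 0 | 1/2 | 1 | 3/2 | 2 |

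Any $\mathcal O_{(a)}$ is a sum of monomials in which some number $n_\epsilon$ of pairs of undotted indices are contracted and the remaining $2j$ are symmetrised. Such a monomial has dimension

$$
2j+2n_\epsilon+\sum e .
$$

For integer $j$ the minimum is $2j$, reached when $n_\epsilon=0$ and only $D$ and $X$ appear. There is no operator one unit higher, because neither $\phi$ nor any pair $\chi\chi$ has zero hypercharge.

For half-integer $j$ the number of fermions is odd. A lone $\chi$ or $\chi^\dagger$ carries hypercharge, so the minimum is $2j+3/2$. It is reached when $n_\epsilon=0$ and the matter fields are three $\chi$, or one $\chi$ and one scalar. Hypercharge then leaves four possible matter factors,

$$
\tilde\phi^\dagger L,\qquad QLd^c,\qquad LLe^c,\qquad d^cd^cu^c .\tag{2.2}
$$

This recovers eq. (1.1). It also shows that no undotted indices are ever contracted among the SM fields. We may therefore contract all of them with one commuting spinor $\xi$ and work with

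$$
\nabla_{\dot a}=\xi^aD_{a\dot a},\qquad \chi=\xi^a\chi_a,\qquad \mathcal X=\xi^a\xi^b\sigma^{\mu\nu}_{ab}X_{\mu\nu}=\mathcal B,\ \mathcal W^n,\ \mathcal G^A .\tag{2.3}
$$

The objects $\nabla_{\dot a}$ and $\mathcal X$ are familiar from the $SU(1,2)$ sector of $\mathcal N=4$ Yang–Mills theory [14].

The commutator $[\nabla_{\dot a},\nabla_{\dot b}]$ is proportional to $\epsilon_{\dot a\dot b}\mathcal X$. Derivatives acting on the same field can thus be symmetrised, at the price of operators of the same class with more fields. The dotted indices must form a singlet. The $SL(2)$ invariants of a set of two-component vectors are generated by their pairwise determinants, and the only relations among these follow from the Schouten identity [15]. The relevant determinants are

$$
\{il\}=\epsilon^{\dot a\dot b}\,\nabla^{(i)}_{\dot a}\nabla^{(l)}_{\dot b},
$$

where the superscript says on which field the derivative acts. Every leading operator is therefore a sum of terms

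$$
\mathcal O=T\,f\big(\{il\}\big)\,\Phi_1\cdots\Phi_n,\qquad j=k+\sum_{i=1}^nh_i .\tag{2.4}
$$

Here:

- the $\Phi_i$ are any number of field strengths $\mathcal X$ and, for half-integer $j$, exactly one of the factors (2.2);
- $h_i=0,\frac12,1$ for scalars, fermions and field strengths;
- $f$ is a homogeneous polynomial of degree $k$;
- $T$ is a gauge-invariant tensor with arbitrary flavour entries, and the product $Tf$ is projected on the statistics of identical fields.

The combination $\tau=n+k$ depends only on the spin. It equals $j$ for bosons and $j+3/2$ for fermions.

For outgoing massless momenta $p_i=\lambda_i\tilde\lambda_i$, define $x_i=\xi^a\lambda_{ia}$. Up to phases, a fermion then gives a factor $x_i$, a field strength gives $\sqrt2\,x_i^2$, and $\{il\}$ gives

$$
w_{il}=(\xi p_i)\wedge(\xi p_l)=x_ix_l[il],
$$

where $\wedge$ denotes the determinant. The matrix element of $\mathcal O$ is

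$$
F=C(w)\prod_{i=1}^n x_i^{2h_i}.\tag{2.5}
$$

The polynomial $C$ is $Tf$ summed over contractions of identical fields, with a factor $\sqrt2$ for each field strength.

No further redundancy is left in eq. (2.4). Take a non-zero combination of these operators, and consider its terms with the fewest fields, say $n$. In the unbroken phase they alone contribute to the tree-level $n$-body decay. Their $F$ is a non-zero polynomial, and eq. (2.8) below gives it a strictly positive width. The combination therefore cannot be removed by field redefinitions. The conjugate term in eq. (2.1) produces the opposite helicities and cannot cancel it.

### 2.2 Number of operators

With eq. (2.4), the Hilbert series method [4] gives the numbers $N_j$ of complex coefficients for all spins in one expression. Let $q$ count powers of $\xi$, let $z$ label the $SU(2)$ of the dotted indices, and let $g$ be an element of the gauge group. For $n_f$ generations, define

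$$
P_l=\frac1{(1-q^lz^l)(1-q^lz^{-l})},\qquad Y_l=n_f\,q^lP_l\,\mathrm{ch}_\chi(g^l),
$$

where ch denotes a character and $\mathrm{ch}_\chi$ is that of one generation. Then

$$
\sum_jN_jq^{2j}=\int dg\,dz\;\exp\Big[\sum_{l\ge1}\frac{q^{2l}}{l}P_l\,\mathrm{ch}_{\rm adj}(g^l)\Big]\Big[1+Y_1P_1(\mathrm{ch}_\phi+\mathrm{ch}_{\phi^\dagger})+\frac{Y_1^3-3Y_1Y_2+2Y_3}{6}\Big],\tag{2.6}
$$

with normalised Haar measures. The exponential counts products of differentiated field strengths, and the last bracket counts the matter factors.

The operators with two or three fields matter most at colliders. With two fields, $f=\{12\}^k$, which has the sign $(-1)^k$ under exchange. There are thus three such operators for every even spin, none for any odd spin, and $n_f$ for every half-integer spin. With three fields, Appendix A4 gives

$$
N_j^{(3)}=\begin{cases}2p_3(k)+2p_3(k-3)+2E_k, & k=j-3\quad\text{(bosons)},\\[1mm] (2n_f^3-n_f^2+2n_f)\binom{k+2}{2}+2n_f^2E_k, & k=j-\frac32\quad\text{(fermions)}.\end{cases}\tag{2.7}
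$$

Here $E_k=(\lfloor k/2\rfloor+1)^2$, and $p_3(k)$ counts partitions of $k$ into at most three parts. Table 1 lists the first cases.

| $j$ | $d_j$ | $n=2$ | $n=3$ | $n=4$ | $n=5$ | $N_j$ |
|---|---|---|---|---|---|---|
| 2 | 7 | 3 | | | | 3 |
| 3 | 10 | 0 | 4 | | | 4 |
| 4 | 13 | 3 | 4 | 7 | | 14 |
| 5 | 16 | 0 | 12 | 7 | 9 | 28 |
| 3/2 | 7 | 1 (3) | 5 (69) | | | 6 (72) |
| 5/2 | 10 | 1 (3) | 11 (171) | 10 (165) | | 22 (339) |
| 7/2 | 13 | 1 (3) | 26 (378) | 51 (945) | 22 (381) | 100 (1707) |

**Table 1.** Numbers of leading operators with $n$ SM fields, for one generation and, in parentheses, for three.

### 2.3 Decay modes and widths

All spin states have the same width, so it suffices to consider the highest one at rest, as suggested in Ref. [3]. Its wave function is $u^{(a)}=m^j\xi^{(a)}$ with $\xi=(1,0)$, and the amplitude is $\Lambda^{4-d_j}m^jF$. In terms of the light-front components $\xi p_i=(p_i^+,p_{i\perp})$, with $p_{i\perp}$ complex,

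$$
|x_i|^2=p_i^+,\qquad w_{il}=p_i^+p_{l\perp}-p_l^+p_{i\perp}.
$$

We show in Appendix A1 that the width into massless particles, conjugate channels included, is

$$
\boxed{\;\Gamma=\frac{2\pi}{(\tau-2)!\,(\tau+2j-1)!}\;\frac{m^{4j+2\tau-5}}{\Lambda^{2d_j-8}}\;\sum\frac{\langle|F|^2\rangle}{S\,(16\pi^2)^{n-1}}\;}\tag{2.8}
$$

The sum runs over field contents and over gauge and flavour indices, and $S$ is the symmetry factor of identical fields. The average is evaluated by expanding $|F|^2$ and replacing, for each particle independently,

$$
\big\langle (p^+)^r\,p_\perp^{\,s}\,\bar p_\perp^{\,s'}\big\rangle=\delta_{ss'}\,s!\,(r+s)!\,.\tag{2.9}
$$

No integral remains, and interference between operators is included.

Without derivatives, $\langle|F|^2\rangle=|C|^2\prod_i(2h_i)!$. For $k=1$, write $C(w)=\sum_{i<l}C_{il}w_{il}$ with $C_{il}$ antisymmetric, and set $\nu_i=2h_i+1$. Then $\langle|F|^2\rangle=\mathcal N_\nu(C)\prod_i(2h_i)!$, where

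$$
\mathcal N_\nu(C)=\sum_l\nu_l\Big[\Big|\sum_i\nu_iC_{il}\Big|^2+\sum_i\nu_i|C_{il}|^2\Big].\tag{2.10}
$$

If the Higgs field in an operator carries no derivative, it can be replaced by its expectation value $v/\sqrt2$, with $v=246$ GeV. Equation (2.8) then holds with $n$ and $\tau$ lowered by one. The two doublet components contribute equally to the original width, so for any such operator

$$
\frac{\Gamma(\phi\text{ replaced by its expectation value})}{\Gamma(\phi\text{ emitted})}=(2j-1)(6j+1)\,\frac{\pi^2v^2}{m^2}.\tag{2.11}
$$

Emission of the scalar dominates above 3.5 TeV for spin 3/2 and above 6.2 TeV for spin 5/2. A crossover of this kind was found for spin-3/2 dark matter in Ref. [16].

### 2.4 Two-body decays with massive bosons

For two final particles we can keep the boson masses $M_i$. Define

$$
\eta_i=\frac{M_i^2}{m^2},\qquad z=\frac{p_1^+}{m},\qquad \omega=z(1-z)-(1-z)\eta_1-z\eta_2 .
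$$

Then $|w_{12}|^2=m^4\omega$, and the phase-space measure is $dz/8\pi$ on the interval where $\omega\ge0$. The polarisation sums are done in Appendix A2.

For even spin, the relevant operators are

$$
\mathcal O=\{12\}^{j-2}\big(c_B\,\mathcal B\mathcal B+c_W\mathcal W^n\mathcal W^n+c_G\,\mathcal G^A\mathcal G^A\big),\tag{2.12}
$$

and they give

$$
\Gamma(\psi_j\to V_1V_2)=\frac{|c_{V_1V_2}|^2}{2\pi S}\frac{m^{6j-5}}{\Lambda^{6j-6}}\int dz\;\omega^{j-2}\big[z^2(1-z)^2+\eta_1\eta_2\cos2\varphi\big].\tag{2.13}
$$

Here $2\varphi$ is the relative phase with which the operator and its conjugate enter. It vanishes for a CP-even coupling. With $s_w=\sin\theta_W$ and $c_w=\cos\theta_W$, the couplings are

$$
c_{\gamma\gamma}=2(c_Bc_w^2+c_Ws_w^2),\quad c_{ZZ}=2(c_Bs_w^2+c_Wc_w^2),\quad c_{Z\gamma}=2(c_W-c_B)s_wc_w,\quad c_{WW}=2c_W,
$$

and $c_{gg}=2c_G$ for each of the eight colours.

For half-integer spin, only three operators contribute:

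$$
\mathcal O=c_\phi\{12\}^{j-1/2}\tilde\phi^\dagger L+\{23\}^{j-3/2}\big(c_B\,\tilde\phi^\dagger L\,\mathcal B+c_W\,\tilde\phi^\dagger\sigma^nL\,\mathcal W^n\big).
$$

In all the others, a two-body final state would require a derivative to act on the constant $v$, or else there are too many fields. For a lepton of momentum $p_1$ and a vector boson of momentum $p_2$ and polarisation $\varepsilon$, these operators give

$$
F=x_1\,w_{12}^{\,j-3/2}\,(\alpha\,\xi p_1+\beta\,\xi p_2)\wedge\xi\varepsilon^* .\tag{2.14}
$$

Up to constant phases,

$$
(\alpha,\beta)_W=(M_Wc_\phi,\;vc_W),\quad(\alpha,\beta)_Z=\frac{\big(M_Zc_\phi,\;v(c_Wc_w-c_Bs_w)\big)}{\sqrt2},\quad(\alpha,\beta)_\gamma=\frac{\big(0,\;v(c_Bc_w+c_Ws_w)\big)}{\sqrt2}.
$$

For each of the two conjugate channels, the widths are

$$
\begin{aligned}
\Gamma(\psi_j\to\ell V)&=\frac{m^{6j-4}}{16\pi\Lambda^{6j-3}}\int dz\;z\,\omega^{j-3/2}\Big[2|\alpha z+\beta(1-z)|^2+|\alpha|^2\frac{\omega}{\eta_2}\Big],\\
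\Gamma(\psi_j\to\nu H)&=\frac{|c_\phi|^2}{32\pi}\,\frac{(j+\frac12)!\,(j-\frac12)!}{(2j+1)!}\,\frac{m^{6j-2}}{\Lambda^{6j-3}}\Big(1-\frac{M_H^2}{m^2}\Big)^{2j+1}.
\end{aligned}\tag{2.15}
$$

The term in $|\alpha|^2$ is absent for the photon. The integrands in eqs. (2.13) and (2.15) are polynomials.

### 2.5 Production mechanisms and cross sections

Every even spin can be produced as a resonance in gluon fusion. Equation (2.13) and the narrow-width relation, averaged over initial helicities and colours, give

$$
\Gamma_{gg}=\frac{8|c_G|^2}{\pi}\frac{(j!)^2}{(2j+1)!}\frac{m^{6j-5}}{\Lambda^{6j-6}},\qquad\hat\sigma(gg\to\psi_j)=\frac{\pi^2(2j+1)}{8}\frac{\Gamma_{gg}}{m}\,\delta(\hat s-m^2).\tag{2.16}
$$

The three-field operators give contact processes $1+2\to\psi_j+3$. Examples are $gg\to\psi_jg$ for odd spin, and $qq\to\psi_j\bar q$, $q\bar q\to\psi_j\ell$ and $e^+e^-\to\psi_j\nu$ for half-integer spin. With all momenta taken as outgoing, any $C(w)$ has a unique expansion

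$$
C=\sum_{\rho+t\le k}C_{\rho t}\;w_{12}^{\,k-\rho-t}(w_{13}+w_{23})^\rho\sum_{q=0}^t\binom{J+\delta}{t-q}\binom{J-\delta}{q}(-w_{13})^q\,w_{23}^{\,t-q},\tag{2.17}
$$

where $J=j-h_3-\rho$ and $\delta=h_1-h_2$. The inner sum is a homogeneous Jacobi polynomial, as for conformal two-particle operators [17]. We show in Appendix A3 that each term is a pure partial wave of angular momentum $J$.

With $\mu=m^2/\hat s$, the cross section for fixed SM helicities and gauge indices is

$$
\boxed{\;\hat\sigma=\frac1{16\pi\hat s}\Big(\frac{\hat s}{\Lambda^2}\Big)^{d_j-4}\sum_{\rho=0}^k\frac{(1-\mu)^{2h_3+2\rho+1}}{(2J+1)\binom{2J}{J+\delta}}\sum_{r=\rho}^{2J+\rho}\frac{\binom{2J}{r-\rho}}{\binom{2j}{r}}\,\mu^r\,|G_{\rho r}|^2\;}\tag{2.18}
$$

where

$$
G_{\rho r}=\sum_tC_{\rho t}\binom{2J+\rho-r}{t}(1-\mu)^t .
$$

The index $r$ labels the helicity of $\psi_j$. If $C$ contains a factor $v$, it is measured in units of $\sqrt{\hat s}$. The angular distribution follows from eqs. (A.4) and (A.6).

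For half-integer spin, the vertex (2.14) also gives the Drell–Yan process $u\bar d\to W^*\to\psi_j\ell^+$. Its unpolarised cross section is $1/12$ of eq. (2.18), with $h_3=\frac12$, $J=\delta=1$, the single term $\rho=j-\frac32$, and

$$
G_{\rho r}=\frac{\sqrt{2\hat s}\,g_2V_{ud}}{\hat s-M_W^2}\Big[\frac{2+\rho-r}{2}(1-\mu)\,\alpha-\beta\Big].\tag{2.19}
$$

## 3 Spin-5/2 particles

For one generation there are 22 operators, which we list in Table 2. Since $\tau=4$, eq. (2.8) becomes

$$
\Gamma=\frac{\pi}{40320}\frac{m^{13}}{\Lambda^{12}}\sum\frac{K}{(16\pi^2)^{n-1}},\tag{3.1}
$$

where $K$ is $\langle|F|^2\rangle/S$ summed over gauge indices. Different entries of the table have different field contents and do not interfere. The channels in which $\phi$ is replaced by its expectation value are added with eq. (2.11).

| $n$ | Operator | $K$ |
|---|---|---|
| 2 | $\{12\}^2\,\tilde\phi^\dagger L$ | 2688 |
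| 3 | $\sum_{i<l}c_{il}\{il\}\,\tilde\phi^\dagger L\,\mathcal B$ | $8\,\mathcal N_{(1,2,3)}(c)$ |
| 3 | $\sum_{i<l}c_{il}\{il\}\,\tilde\phi^\dagger\sigma^nL\,\mathcal W^n$ | $24\,\mathcal N_{(1,2,3)}(c)$ |
| 3 | $\sum_{i<l}c_{il}\{il\}\,(Q\epsilon L)d^c$ | $6\,\mathcal N_{(2,2,2)}(c)$ |
| 3 | $\{13\}\,(L\epsilon L)e^c$ | 64 |
| 3 | $\{13\}\,\epsilon^{IJK}d^c_Id^c_Ju^c_K$ | 192 |
| 4 | $\tilde\phi^\dagger L\,\mathcal B^2,\quad\tilde\phi^\dagger L\,\mathcal W^n\mathcal W^n,\quad\tilde\phi^\dagger L\,\mathcal G^A\mathcal G^A$ | 64, 192, 512 |
| 4 | $\tilde\phi^\dagger\sigma^nL\,\mathcal B\,\mathcal W^n$ | 96 |
| 4 | $(Q\epsilon L)d^c\mathcal B,\quad(Q\epsilon\sigma^nL)d^c\mathcal W^n,\quad d^cT^A(Q\epsilon L)\mathcal G^A$ | 24, 72, 32 |
| 4 | $(L\epsilon L)e^c\mathcal B$ | 16 |
| 4 | $\epsilon^{IJK}d^c_Id^c_Ju^c_K\mathcal B,\quad\epsilon^{IJK}d^c_Id^c_J(u^cT^A)_K\mathcal G^A$ | 48, 64 |

**Table 2.** The spin-5/2 basis for one generation, with $T^A=\lambda^A/2$. Numerical values of $K$ refer to unit coefficients. Each row with coefficients $c_{il}$ contains three operators.

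The total of 22 agrees with the list of field contents in Ref. [3], but the Hamiltonian written there is incomplete. It has nine Higgs–lepton structures, whereas eleven are needed. One of the nine contains $\epsilon_{ABC}\mathcal W^B\mathcal W^C$, which vanishes because the $\mathcal W^n$ commute.

As an example, give the three-quark operator a coefficient $c_q$. The two contractions of the $d^c$ fields yield $C=c_q\epsilon^{IJK}(w_{13}+w_{23})$, and

$$
\Gamma(\psi_{5/2}\to udd+\bar u\bar d\bar d)=\frac{|c_q|^2}{53760\pi^3}\frac{m^{13}}{\Lambda^{12}} .
$$

For $dd\to\psi_{5/2}\bar u$, only $C_{10}$ is non-zero. For $ud\to\psi_{5/2}\bar d$, relabelling gives $C\propto w_{12}+w_{13}$, so $(C_{00},C_{01},C_{10})\propto(1,-\frac14,\frac12)$. The unpolarised cross sections are

$$
\begin{aligned}
\hat\sigma(dd\to\psi_{5/2}\bar u)&=\frac{|c_q|^2\hat s^5}{5760\pi\Lambda^{12}}\,\mu(1-\mu)^4(2+2\mu+\mu^2),\\
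\hat\sigma(ud\to\psi_{5/2}\bar d)&=\frac{|c_q|^2\hat s^5}{57600\pi\Lambda^{12}}\,\mu(1-\mu)^2(6+24\mu+17\mu^2+10\mu^3+3\mu^4).
\end{aligned}\tag{3.2}
$$

Both grow as $m^2\hat s^4$, one power of $\hat s$ more slowly than dimensional analysis suggests. The reason is that, for one generation, this operator is a total derivative.

Ref. [3] proposed gluon fusion through $c\,\tilde\phi^\dagger L\,\mathcal G^A\mathcal G^A$ as a production channel. Here $C=2\sqrt2\,cv\,\delta^{AB}$, and

$$
\hat\sigma(gg\to\psi_{5/2}\nu+\psi_{5/2}\bar\nu)=\frac{|c|^2v^2\hat s^4}{960\pi\Lambda^{12}}\Big(1-\frac65\mu+\frac15\mu^6\Big).\tag{3.3}
$$

## 4 Spin-3 particles

The complete set of leading operators is

$$
\mathcal O=c_B\,\mathcal B^3+c_{BW}\,\mathcal B\,\mathcal W^n\mathcal W^n+c_{BG}\,\mathcal B\,\mathcal G^A\mathcal G^A+c_G\,d_{ABC}\,\mathcal G^A\mathcal G^B\mathcal G^C .\tag{4.1}
$$

In Ref. [3], the last term is written with the structure constants $f_{ABC}$. That operator is identically zero, since the $\mathcal G^A$ commute. The three-gluon interaction, on which the main LHC signal rests, requires the symmetric tensor $d_{ABC}$.

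With $n=\tau=3$, eq. (2.8) reads

$$
\Gamma=\frac{m^{13}}{645120\pi^3\Lambda^{12}}\sum\frac{|C|^2}{S}.\tag{4.2}
$$

For the four terms of eq. (4.1), $C$ equals the coefficient and gauge tensor times $12\sqrt2$, $4\sqrt2$, $4\sqrt2$ and $12\sqrt2$, while $S=6,2,2,6$. Using $d_{ABC}d_{ABC}=40/3$, we find for $m\gg M_Z$

$$
\Gamma_{\rm tot}=\frac{3|c_B|^2+3|c_{BW}|^2+8|c_{BG}|^2+40|c_G|^2}{40320\pi^3}\,\frac{m^{13}}{\Lambda^{12}} .\tag{4.3}
$$

The three-photon width is

$$
\Gamma(\psi_3\to\gamma\gamma\gamma)=\frac{|c_Bc_w^3+c_{BW}c_ws_w^2|^2}{13440\pi^3}\,\frac{m^{13}}{\Lambda^{12}} .\tag{4.4}
$$

Ref. [3] has $87/11200$ in place of $1/13440$, which is larger by a factor of about 104. We confirm eq. (4.4) with a different phase-space integration in Appendix A5.

Production in gluon fusion proceeds through the single partial wave $J=2$. Adding the conjugate helicities and averaging over the initial state, eq. (2.18) gives

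$$
\hat\sigma(gg\to\psi_3g)=\frac{|c_G|^2\hat s^5}{16\pi\Lambda^{12}}\,\mathcal F_3(\mu),\qquad\mathcal F_3(\mu)=1-\frac73\mu+\frac75\mu^2-\frac{\mu^7}{15}.\tag{4.5}
$$

For $gg\to\psi_3\gamma$, one replaces $|c_G|^2$ by $c_w^2|c_{BG}|^2/15$. The coupling and the cutoff can be eliminated between eqs. (4.3) and (4.5), which leaves

$$
\hat\sigma(gg\to\psi_3g)=63\pi^2\,\frac{\Gamma(\psi_3\to ggg)}{m^3}\,\frac{\mathcal F_3(\mu)}{\mu^5}.
$$

The recoiling gluon or photon is distributed in the partonic centre-of-mass frame as

$$
\frac{d\hat\sigma}{d\cos\theta}\propto\frac38\Big(1+\frac{\mu^4}{15}\Big)\sin^4\theta+\Big(\mu+\frac{3\mu^3}{10}\Big)\sin^2\theta\cos^2\theta+\frac{\mu^2}{10}(3\cos^2\theta-1)^2 .\tag{4.6}
$$

This tends to $\sin^4\theta$ at high energy. The signal is thus a central jet or photon recoiling against a three-body resonance, with none of the collinear enhancement of QCD radiation.

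## 5 Higher spins and experimental signatures

Spin 4 is the first bosonic case in which derivatives appear. Its 14 operators are the three in eq. (2.12), the seven monomials of degree four in $\mathcal B$, $\mathcal W^n\mathcal W^n$, $\mathcal G^A\mathcal G^A$ and $d_{ABC}\mathcal G^A\mathcal G^B\mathcal G^C$, and

$$
\{12\}f_{ABC}\mathcal G^A\mathcal G^B\mathcal G^C,\quad\{12\}\epsilon_{lmn}\mathcal W^l\mathcal W^m\mathcal W^n,\quad\{12\}\mathcal B\,\mathcal G^A\mathcal G^A,\quad\{12\}\mathcal B\,\mathcal W^n\mathcal W^n .
$$

Although the number of operators grows quickly, the leading signatures fall into three classes.

**Even spin.** The particle can appear as a resonance in $gg$, $WW$, $ZZ$, $Z\gamma$ and $\gamma\gamma$. For $m\gg M_Z$, the ratios of these widths depend on $c_B$, $c_W$ and $c_G$ in the same way for every $j$. Both the incoming and the outgoing bosons have equal helicities, so the diphoton distribution is proportional to $[P_j(\cos\theta)]^2$. The leading operators thus select one of the distributions allowed in Ref. [8], and its $j$ zeros measure the spin.

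**Odd spin.** There is no two-body decay and no resonant production at leading order. Angular momentum allows both [8], but by Section 2.1 the required operators have dimension at least $3j+3$. The lowest-multiplicity signal is $gg\to\psi_jg$, followed by a decay into three or more gauge bosons.

**Half-integer spin.** Every operator changes baryon or lepton number by one unit, through one of the four factors (2.2). The topologies found in Ref. [3] for spin 3/2, which resemble those of $R$-parity violation, therefore recur at every half-integer spin. The production angle helps to separate them, since eq. (2.17) contains partial waves up to $J=j-h_3$.

## 6 Conclusions

We have found the complete set of leading linear interactions of a massive SM singlet for every spin $j>1$, together with their exact tree-level widths at any multiplicity. We have also derived the resonant and contact $2\to2$ cross sections and the charged-current Drell–Yan rate for general spin. These results extend the quantitative analysis of Ref. [3] from two spins to all of them. They also complete its spin-5/2 Hamiltonian and correct its spin-3 gluon operator and three-photon width.

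Our cross sections are partonic. Turning them into limits requires parton densities, QCD corrections and a detector simulation, which we have not attempted. For even $j\ge4$, the QCD corrections to resonant production will interfere with the three-gluon operators, so the two should be studied together. Equation (2.8) also gives the lifetime of a long-lived singlet of any spin, and can be applied to the dark matter scenario of Ref. [1].

## A Appendix

### A1 The phase-space integral

Write $\lambda_i=(x_i,y_i)$, so that $p_i^+=|x_i|^2$, $p_i^-=|y_i|^2$ and $p_{i\perp}=x_i\bar y_i$. The integrand does not depend on the overall phase of each $\lambda_i$, and the one-particle measure becomes

$$
\frac{d^3p}{(2\pi)^32E}=\frac{dp^+d^2p_\perp}{16\pi^3p^+}=\frac1{16\pi^2}\frac{d^2x\,d^2y}{\pi^2}.
$$

Collect the components into vectors $x,y\in\mathbb C^n$. In the rest frame, we obtain the Stiefel form of phase space [5, 10, 11],

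$$
\int d\Phi_n|F|^2=\frac{32\pi^4}{(16\pi^2)^n}\int\frac{d^{2n}x\,d^{2n}y}{\pi^{2n}}\,\delta(m-|x|^2)\,\delta(m-|y|^2)\,\delta^2(x\cdot\bar y)\,|F|^2 .\tag{A.1}
$$

As in Ref. [18], we trade the constraints for exponential weights. If a function $G$ on $\mathbb C^N$ is homogeneous of degree $2s$ under real rescalings, then

$$
\int\frac{d^{2N}\zeta}{\pi^N}\,\delta(m-|\zeta|^2)\,G=\frac{m^{N+s-1}}{(N+s-1)!}\,\langle G\rangle,\qquad\langle G\rangle=\int\frac{d^{2N}\zeta}{\pi^N}e^{-|\zeta|^2}G .\tag{A.2}
$$

Scaling fixes the power of $m$, and integrating both sides against $e^{-m}$ fixes the constant.

At fixed $x$, the last delta function in eq. (A.1) restricts $y$ to the hyperplane orthogonal to $x$, with a factor $1/(\pi|x|^2)=1/(\pi m)$. Since $|F|^2$ has degree $2k$ in $y$, eq. (A.2) with $N=n-1$ and $s=k$ gives $m^{\tau-2}/(\tau-2)!$ times the Gaussian average over this hyperplane.

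The key point is that $F$ depends on $y$ only through $[il]=\bar x_i\bar y_l-\bar x_l\bar y_i$. These brackets are unchanged under $y\to y+cx$, so $F$ does not depend on the component of $y$ along $x$. The average over the hyperplane therefore equals the unconstrained average over $\mathbb C^n$.

Next, $F$ has degree $2j$ in $x$ and degree $k$ in $\bar x$. A second use of eq. (A.2), with $N=n$ and $s=2j+k$, yields

$$
\int d\Phi_n|F|^2=\frac{2\pi}{(16\pi^2)^{n-1}}\,\frac{m^{2\tau+2j-4}}{(\tau-2)!\,(\tau+2j-1)!}\,\langle|F|^2\rangle .\tag{A.3}
$$

All $x_i$ and $y_i$ are now independent Gaussian variables, with $\langle|x_i|^{2r}\rangle=\langle|y_i|^{2r}\rangle=r!$. This gives eq. (2.9). Multiplying eq. (A.3) by $m^{2j}\Lambda^{8-2d_j}/(2mS)$ and doubling for the conjugate channel gives eq. (2.8).

For $k=1$, the average of $|C|^2$ over $y$ is $\sum_lp_l^+\,|\sum_iC_{il}p_i^+|^2$. With the weight $(p_i^+)^{2h_i}e^{-p_i^+}$, each $p_i^+$ has mean and variance $\nu_i$. Since $C_{ll}=0$, eq. (2.10) follows.

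### A2 Polarisation sums

For a vector boson of momentum $p$ and mass $M$, and any two-component $U=(U^+,U_\perp)$, the sum $-\eta^{\mu\nu}+p^\mu p^\nu/M^2$ over polarisations gives

$$
\sum_\varepsilon|U\wedge\xi\varepsilon^*|^2=2|U^+|^2+\frac{|U\wedge\xi p|^2}{M^2}.
$$

Applied to eq. (2.14), this gives the first line of eq. (2.15). The second line follows from $F=c_\phi\,x_1w_{12}^{j-1/2}/\sqrt2$.

A field strength contributes $\mathcal X=\xi p\wedge\xi\varepsilon^*$, so $\sum|\mathcal X|^2=2(p^+)^2$. This produces the first term of eq. (2.13), half of it from each term of the Hamiltonian.

The two terms can interfere when both bosons are massive. In the rest frame, $\mathcal X=\mathbf n\cdot(\mathbf E+i\mathbf B)$ and $w_{12}=-m\,\mathbf n\cdot\mathbf p_1$, where $\mathbf n$ is a null transverse vector with $|\mathbf n|^2=2$. Up to a constant phase, the conjugate term is the mirror image. It has the same even power of $w_{12}$, with $\mathcal X$ replaced by $\mathcal X'=\mathbf n\cdot(\mathbf E-i\mathbf B)$. The polarisation sum of $E_iE_l^*-B_iB_l^*$ is $M^2\delta_{il}$, and the mixed terms cancel. Hence $\sum\mathcal X\mathcal X'^*=2M^2$ for each boson, which gives the second term of eq. (2.13).

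### A3 Partial waves

We set $\hat s=1$, keep $\xi=(\xi_1,\xi_2)$ general, and place particle 3 along the polar axis. With $c=\cos\frac\theta2$ and $s=\sin\frac\theta2$,

$$
x_1=c\,\xi_1+s\,\xi_2,\qquad x_2=-s\,\xi_1+c\,\xi_2,\qquad x_3=\sqrt{1-\mu}\;\xi_1 .
$$

The momentum of $\psi_j$ is $P^{\dot aa}=\mathrm{diag}(1,\mu)$, as follows from $2p_3\cdot P=1-\mu$ and $P^2=\mu$. The spin sum $\sum u^{(a)}u^{*(\dot a)}$ is the symmetrised product of $2j$ copies of $P$ [3]. Writing $F=\sum_rF_r\,\xi_1^{2j-r}\xi_2^r$, we thus have

$$
\frac{d\hat\sigma}{d\cos\theta}=\frac{1-\mu}{32\pi\hat s}\Big(\frac{\hat s}{\Lambda^2}\Big)^{d_j-4}\sum_r\frac{\mu^r\,|F_r|^2}{\binom{2j}{r}} .\tag{A.4}
$$

After reversing the signs of the two incoming momenta,

$$
w_{12}=x_1x_2,\quad w_{13}=(1-\mu)\,s\,\xi_1x_1,\quad w_{23}=(1-\mu)\,c\,\xi_1x_2,\quad w_{13}+w_{23}=(1-\mu)\,\xi_1\xi_2 .
$$

By the Leibniz rule, the term of eq. (2.17) with coefficient $C_{\rho t}$ contributes to $F$

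$$
C_{\rho t}\,(1-\mu)^{h_3+\rho+t}\,\xi_1^{2h_3+\rho+t}\,\xi_2^{\rho}\;\frac1{t!}\,\partial_{\xi_1}^t\big(x_1^{J+\delta}x_2^{J-\delta}\big).\tag{A.5}
$$

The Wigner functions are generated by

$$
x_1^{J+\delta}x_2^{J-\delta}=\binom{2J}{J+\delta}^{-1/2}\sum_{r'}\binom{2J}{r'}^{1/2}d^J_{J-r',\delta}(\theta)\,\xi_1^{2J-r'}\xi_2^{r'} .
$$

Inserting this with $r=r'+\rho$, we obtain

$$
F_r=\sum_\rho(1-\mu)^{h_3+\rho}\Big[\binom{2J}{r-\rho}\Big/\binom{2J}{J+\delta}\Big]^{1/2}G_{\rho r}\;d^J_{j-h_3-r,\,\delta}(\theta).\tag{A.6}
$$

At fixed $r$, the Wigner functions have the same lower indices and different $J$. They are therefore orthogonal, with squared norm $2/(2J+1)$, and eq. (2.18) follows.

It remains to show that the polynomials in eq. (2.17) form a basis. At $w_{13}=-w_{23}$, the inner sum equals $\binom{2J}{t}w_{23}^t$, which is non-zero. They are thus related to the monomials $w_{12}^{k-\rho-t}(w_{13}+w_{23})^\rho w_{23}^t$ by an invertible transformation that is triangular in $\rho$.

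For Drell–Yan production, $\xi\varepsilon^*$ in eq. (2.14) is replaced by the quark current times the propagator, $\sqrt2\,g_2V_{ud}\,x_1\tilde\lambda_2/(\hat s-M_W^2)$. Apart from the constant factor and an overall sign, this gives

$$
(1-\mu)^{1/2+\rho}\,\xi_1^{1+\rho}\xi_2^\rho\,\big[\tfrac12\alpha(1-\mu)\,\xi_1\partial_{\xi_1}-\beta\big]x_1^2,\qquad\rho=j-\tfrac32 .
$$

This has the form (A.5) with $J=\delta=1$, and yields eq. (2.19). The factor $1/12$ comes from the spin and colour averages.

### A4 Counting

For three fields, the brackets $w_{23}$, $w_{31}$ and $w_{12}$ are algebraically independent, so there are $\binom{k+2}2$ polynomials of degree $k$. Under $1\leftrightarrow2$, the combination $w_{13}+w_{23}$ is even, while $w_{12}$ and $w_{13}-w_{23}$ are odd. Hence $E_k$ of the polynomials are even.

A permutation of the three fields permutes the brackets and multiplies them by its sign. The symmetric and antisymmetric polynomials therefore number $p_3(k)+p_3(k-3)$ in total. The cubic gauge tensors are two symmetric ones ($\mathcal B^3$ and $d_{ABC}$), two antisymmetric ones ($f_{ABC}$ and $\epsilon_{lmn}$), and $\mathcal B\mathcal W\mathcal W$ and $\mathcal B\mathcal G\mathcal G$. This gives the first line of eq. (2.7).

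For fermions, define $n_\pm=n_f^2(n_f\pm1)/2$. The field contents $QLd^c$, $\phi L\mathcal B$ and $\phi L\mathcal W$ allow any polynomial. Each of $LLe^c$ and $d^cd^cu^c$ has $n_+$ flavour components for every even polynomial and $n_-$ for every odd one. The sum is the second line of eq. (2.7).

For more fields, we use the $SU(3)\times SU(2)$ decompositions

$$
\begin{aligned}
\mathfrak g&=(1,1)+(1,3)+(8,1),\\
\mathrm{Sym}^2\mathfrak g&=3(1,1)+(1,3)+(1,5)+2(8,1)+(8,3)+(27,1),\\
\wedge^2\mathfrak g&=2(1,3)+2(8,1)+(8,3)+(10,1)+(\overline{10},1).
\end{aligned}
$$

The bosonic operators without derivatives are the monomials in the four invariants listed in Section 5. The entry $j=5$, $n=4$ of Table 1 counts the seven singlets in $\wedge^2\mathfrak g\otimes\mathrm{Sym}^2\mathfrak g$.

Without derivatives, the matter factors have the following representations and flavour multiplicities:

- $QLd^c$: $(1+8,\,1+3)$, with multiplicity $n_f^3$;
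- $LLe^c$: $(1,1)$ with $n_+$, and $(1,3)$ with $n_-$;
- $d^cd^cu^c$: $(1+8,\,1)$ with $n_+$, and $(8+\overline{10},\,1)$ with $n_-$;
- $\phi L$: $(1,\,1+3)$, with $n_f$.

Pairing them with the field strengths gives $3n_f^3+3n_++2n_-+4n_f$ operators for $j=5/2$, $n=4$. For $j=7/2$, $n=5$ it gives $7n_f^3+8n_++3n_-+7n_f$, where we used that $\mathrm{Sym}^3\mathfrak g$ contains four singlets and three copies of $(1,3)$.

Finally, four fields have six brackets, of which three are even under any given exchange. For $j=7/2$, $n=4$, the contents $QLd^c\mathcal X$, $LLe^c\mathcal X$, $d^cd^cu^c\mathcal X$ and $\phi L\mathcal X\mathcal X$ have 3, 2, 3 and 6 gauge structures. They contribute $(18+6+9)\,n_f^3+18\,n_f$ operators.

### A5 Checks

We first compare with the spin-3/2 and spin-2 results of Ref. [3].

- For $\psi_{3/2}\to e^+e^-\nu$ one has $C=2c_l$. Equation (2.8) gives $|c_l|^2m^7/(3840\pi^3\Lambda^6)$, which is the sum of the two conjugate widths found there.
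- For $j=2$, $\eta_1=\eta_2=\eta$ and $\varphi=0$, the integral in eq. (2.13) is $\sqrt{1-4\eta}\,(1+2\eta+36\eta^2)/30$. This reproduces the $WW$ and $ZZ$ widths.
- For $j=3/2$, our $c_\phi$ is half of theirs, and the integral in eq. (2.15) is
$$
\frac{|\alpha|^2(1-\eta)^4(1+6\eta)}{12\eta}+\frac{\mathrm{Re}(\alpha\beta^*)(1-\eta)^3(1+3\eta)}{3}+\frac{|\beta|^2(1-\eta)^2(1+2\eta+3\eta^2)}{6}.
$$
For real $\alpha\beta^*$, these are the three terms of their $W\ell$ width.
- Equation (2.18) gives their cross section $\sigma(e^+e^-\to\psi_{3/2}\nu+\psi_{3/2}\bar\nu)=|c_l|^2s^2(1-\frac43\mu+\frac13\mu^4)/(48\pi\Lambda^6)$.

The quark contact and gluon-fusion cross sections of Ref. [3] agree with ours if the initial colours are summed instead of averaged. They should be divided by 9 and 64, respectively, before being folded with standard parton densities.

The spin sum of Appendix A3 also applies to a three-body decay in the rest frame of the pair $(12)$. There $\mu=1/y$, with $y=(p_1+p_2)^2/m^2$. For spin 3, its angular average is

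$$
\overline{\sum|\mathcal M|^2}=\frac{|C|^2m^{12}}{450\Lambda^{12}}\,(1-y)^2(1+3y+6y^2+10y^3+15y^4).
$$

The three-body phase space is $m^2(1-y)\,dy/(128\pi^3)$. Dividing by $2m(2j+1)S$ and adding the conjugate channel gives

$$
\frac{d\Gamma}{dy}=\frac{m^{13}}{403200\pi^3\Lambda^{12}}\sum\frac{|C|^2}{S}\,\big(1-21y^5+35y^6-15y^7\big).
$$

The polynomial integrates to $5/8$, which reproduces eq. (4.2), and hence eq. (4.4), without using Appendix A1. Since $y=1-2E_3/m$ in the rest frame of $\psi_3$, this is also the energy spectrum of each boson in the decay.
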